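\documentclass{amsart}
\usepackage{amsthm,amssymb,mathtools,tikz-cd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Zp}{\widehat{\mathbb{Z}}_p}
\newcommand{\Conj}{\operatorname{Conj}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Lo}{\otimes^{\mathbb{L}}}
\newcommand\op{\mathrel{\triangleleft}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
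\newtheorem{xmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmr}[thm]{Remark}

\begin{document}

\title{Homology of conjugation quandles in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conjugation turns a group $G$ into a quandle $\Conj(G)$. For finite $G$, the ranks of its homology groups are known, while their torsion is poorly understood beyond degree $2$. We compute the mod $p$ homology of $\Conj(G)$ in all degrees, for every finite group with abelian Sylow $p$-subgroups. The answer is a single formula involving the cohomology of the centralisers in $G$. For the symmetric group $S_n$ and every prime $p>\sqrt n$, we go on to determine the $p$-torsion of the integral homology in all degrees. It consists of copies of $\Z_p$ and $\Z_{p^2}$, counted by explicit rational functions. The same method gives the whole integral homology of $\Conj(G)$ when $G$ has squarefree order.
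\end{abstract}

\maketitle

\section{Introduction}

A \emph{quandle} is a set $Q$ with a binary operation $\op$ such that each map $a\mapsto a\op b$ is an automorphism of $(Q,\op)$ fixing $b$. The basic example is the \emph{conjugation quandle} $\Conj(G)$ of a group $G$, where
\[a\op b=b^{-1}ab.\]
Any union of conjugacy classes is a subquandle.

The main invariants of a quandle come from its \emph{rack space} $BQ$ \cite{FRS}. The fundamental group of $BQ$ is the \emph{structure group} $\As(Q)$. Its homology is the \emph{rack homology} $H^R_k(Q)$, which contains the \emph{quandle homology} $H_k(Q)$ as a direct summand. Quandle cocycles of degrees $2$ and $3$ give invariants of knots and of knotted surfaces \cite{CJKLS}.

For a finite quandle with $c$ orbits, $H^R_k(Q)$ has rank $c^k$, and $H_k(Q)$ has rank $c(c-1)^{k-1}$ when $k \geq 1$ \cite{EG,LN}. The real problem is thus the torsion. For the symmetric groups it was raised by Carter, see \cite[\S 5]{Oht}. Two kinds of results are available.
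\begin{enumerate}
\item For $\Conj(G)$, one understands low degrees. Lebed \cite{Leb} described the structure group when $G$ is presented by conjugation and power relations, and used this to compute $H_2(\Conj(S_n))$. Maassarani \cite{Maa} related the structure group for any finite $G$ to the Bogomolov multiplier.
\item In all degrees, one understands certain connected quandles. Clauwens \cite{Cla} and Nosaka \cite{No1} treated dihedral and Alexander quandles of prime order. Recently Nosaka \cite{No2} obtained further computations from loop space models, and Saki and Faghihi \cite{SF} proved that the order of the inner group kills the torsion for every finite connected quandle.
\end{enumerate}
The quandle $\Conj(G)$ is disconnected for every $G\neq 1$. We know of no earlier computation of its torsion in all degrees for a non-abelian group.

\medskip
The aim of this paper is to give such a computation at every prime $p$ for which $G$ has an abelian Sylow $p$-subgroup $P$. Cohomology is taken with coefficients in $\F$ unless stated otherwise. Let $S(P)\subseteq H^*(P)$ be the polynomial subalgebra generated by the first Chern classes of the characters of $P$. Put
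\[W=N_G(P)/C_G(P),\qquad K=S(P)^W\ \subseteq\ H^*(P)^W=H^*(G).\]
For a subgroup $H\leq G$, restriction makes $H^*(H)$ a finitely generated graded $K$-module. We record its Betti numbers in the series
\[\Pi_H(t)=\sum_{i,j}\dim\Tor^K_i(H^*(H),\F)_j\ t^{j-i}.\]
Finally, $C(x)$ denotes the centraliser of $x$ in $G$, and $\sum_{[x]}$ is a sum over representatives of the conjugacy classes contained in $Q$.

\begin{letterthm}\label{T:A}
Let $G$ be a finite group with an abelian Sylow $p$-subgroup $P$. Let $Q$ be $\Conj(G)$ or, more generally, a union of conjugacy classes such that $Q$ generates $G$ and $Q\cap P$ generates $P$. Put $F=\sum_{[x]}\Pi_{C(x)}/\Pi_G$. Then
\[\sum_{k\geq0}\dim H^R_k(Q;\F)\,t^k=\frac1{1-tF},\qquad
\sum_{k\geq0}\dim H_k(Q;\F)\,t^k=\frac{1+t}{1+t-tF}.\]
\end{letterthm}

This determines the number of cyclic summands in the $p$-torsion of every $H_k(Q)$. For our running example $S_n$, we also find their orders. As in \cite{Leb}, $\Z_u$ denotes the cyclic group of order $u$. We will use the notation
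\[\Phi(F)=\frac1{1+t-tF},\qquad h_{e,r}=\prod_{i=1}^r\frac{1+t^{2ei-1}}{1-t^{2ei}}.\]
For a partition $\lambda\vdash n$ with $n_u$ parts of size $u$, put
\[r(\lambda)=\sum_{p\mid u}n_u+\sum_{p\nmid u}\lfloor n_u/p\rfloor,\qquad
h_\lambda=\prod_{p\mid u}h_{1,n_u}\prod_{p\nmid u}h_{p-1,\lfloor n_u/p\rfloor}.\]

\begin{letterthm}\label{T:B}
Let $p$ be an odd prime with $p\leq n<p^2$. The $p$-torsion of $H_k(\Conj(S_n))$ is $\Z_p^{a_k}\times\Z_{p^2}^{b_k}$, where
\[\sum_k a_kt^k=\Phi(F_1)-\Phi(F_2),\qquad \sum_k b_kt^k=\Phi(F_2)-\Phi(c).\]
Here $c$ is the number of partitions of $n$, and
\[F_1=\sum_{\lambda\vdash n}\frac{h_\lambda}{h_{p-1,r(\lambda)}},\qquad
F_2=\sum_{\lambda\vdash n}\ \prod_{i=r(\lambda)+1}^{\lfloor n/p\rfloor}\frac{1+t^{2(p-1)i-1}}{1-t^{2(p-1)i-2}}.\]
\end{letterthm}

There is no $p$-torsion if $p>n$, or if $p=2$ and $n\leq3$. So all primes $p>\sqrt n$ are covered. For instance, the homology of $\Conj(S_3)$ is now known completely. It begins with
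\begin{align*}
H_2&\cong\Z^6\times\Z_3, & H_4&\cong\Z^{24}\times\Z_3^{12}\times\Z_9^5,\\
H_3&\cong\Z^{12}\times\Z_3^4\times\Z_9, & H_5&\cong\Z^{48}\times\Z_3^{34}\times\Z_9^{17}.
\end{align*}
We do not settle the primes $p\leq\sqrt n$, for which the Sylow subgroups of $S_n$ are non-abelian.

Here are some further results, all under the hypotheses of Theorem~\ref{T:A}.
\begin{enumerate}
\item If $W$ is trivial, there is no $p$-torsion. If $W$ acts as a reflection group, the series of Theorem~\ref{T:A} are rational (Corollary~\ref{C:Rational}).
\item The series $F$ has a closed form when $P$ is cyclic. The same is true for $\GL_n(\mathbb F_q)$ at odd primes $p\nmid q$ (Theorem~\ref{T:Wreath}).
\item The analogue of Theorem~\ref{T:B} holds whenever $|P|=p$ and $W \neq 1$ (Theorem~\ref{T:Integral}). Together with (1), this gives the entire integral homology of $\Conj(G)$ for all groups of squarefree order.
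\end{enumerate}

\medskip
Our starting point is a fibration $BQ\to BG\to M$, which is in substance known. Here $M$ is obtained from $BG$ by killing the elements of $Q$. The main step is to find a map $M\to B$ such that, after passing to homotopy fibres over $B$, the map $BG\to M$ becomes zero in reduced mod $p$ cohomology. The cohomology of $BQ$ then splits as a tensor product. This splitting fails over the integers, but the error is divisible by $p$. Dividing it by $p$ yields the higher torsion.

\section{Rack spaces as homotopy fibres}

The space $BQ$ has one $k$-cube for each $(x_1,\dots,x_k)\in Q^k$. The two faces of this cube in direction $i$ are
\[(x_1,\dots,x_{i-1},x_{i+1},\dots,x_k)\quad\text{and}\quad(x_1\op x_i,\dots,x_{i-1}\op x_i,x_{i+1},\dots,x_k).\]
Its cellular complex is the rack complex $C^R$. The quandle complex $C^Q$ is the quotient by the tuples with two equal neighbours. In degree $0$ both complexes are $\Z$.

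We write $E^j_\beta$ for the pages of the mod $p$ Bockstein spectral sequence. Thus $E^1_\beta$ is mod $p$ (co)homology, and $E^2_\beta$ is its homology for the Bockstein operator $\beta$. The next lemma allows us to work with $BQ$ only.

\begin{lmm}\label{L:RackQuandle}
Let $Q$ be a finite quandle with $c$ orbits. Suppose that $E^j_\beta(BQ)$ has Poincar\'e series $1/(1-tF)$. Then $E^j_\beta(C^Q)$ has series $(1+t)\Phi(F)$. Moreover, the number of summands $\Z_{p^i}$ with $i\geq j$ in $H_k(Q)$ is the coefficient of $t^k$ in $\Phi(F)-\Phi(c)$.
\end{lmm}

\begin{proof}
By \cite{LN}, $C^R$ is the direct sum of $C^Q$ and the degenerate subcomplex. By \cite{PP}, the latter is isomorphic to $C^R\otimes C^Q_{>0}$ with degrees raised by one. So the series $f_R$ and $f_Q$ of the $j$-th pages satisfy $f_R=f_Q+tf_R(f_Q-1)$. This gives the first claim. For $j=\infty$ one has $F=c$ by \cite{EG}. A summand $\Z_{p^i}$ of $H_k(Q)$ contributes $t^k(1+t)$ to the $j$-th page if $i\geq j$, and nothing otherwise. The second claim follows.
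\end{proof}

Now let $Q$ be a union of conjugacy classes in a group $G$. Let $L=L(G,Q)$ be the nerve of the groupoid of the conjugation action of $G$ on $Q$. It is a covering of $BG$ with fibre $Q$, and
\[L\ \simeq\ \bigsqcup_{[x]}BC(x).\]
Assigning to an object $x$ the element $x\in G$ gives a natural automorphism of the projection from this groupoid to $G$. So the covering $\{1\}\times L\to BG$ extends to a map $\ev\colon S^1\times L\to BG$. On the component of $x$, it is induced by the morphism $\Z\times C(x)\to G$, $(i,g)\mapsto x^ig$. Put
\[M\ =\ M(G,Q)\ =\ BG\cup_{\ev}(D^2\times L).\]
This construction is functorial in $(G,Q)$, and $\pi_1(M)=G/\langle Q\rangle$.

The space $M$ is a form of Brand's classifying space for branched coverings \cite{Bra}, and appears in the study of Hurwitz spaces \cite{EVW,Bia}. We claim no novelty for the following statement; compare \cite[\S 2]{Cla}, \cite[\S 5.2]{RW} and \cite{No2}. We prove it in the form we need.

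\begin{prp}\label{P:Fibre}
The rack space $BQ$ is the homotopy fibre of $BG\to M$.
\end{prp}

\begin{proof}
Let $BQ\to BG$ send the edge $(x)$ to the loop $x$. Let $B_QQ\to BQ$ be the pullback of the covering $L\to BG$. Its $k$-cubes are the tuples $(x;x_1,\dots,x_k)$. The two faces of a cube of $BQ$ in direction $1$ coincide. So, as in \cite[\S 5]{FRS}, sending $[0,1]\times(x;x_1,\dots,x_k)$ onto $(x,x_1,\dots,x_k)$ defines a map $\phi\colon S^1\times B_QQ\to BQ$ which extends the covering. Consider the diagram
\[\begin{tikzcd}
BQ\arrow{d} & S^1\times B_QQ\arrow[swap]{l}{\phi}\arrow{r}\arrow{d} & D^2\times B_QQ\arrow{d}\\
BG & S^1\times L\arrow[swap]{l}{\ev}\arrow{r} & D^2\times L.
\end{tikzcd}\]
The left square commutes on fundamental groupoids. Since $BG$ is aspherical, it commutes up to a homotopy relative to $\{1\}\times B_QQ$. Both squares are homotopy cartesian. Indeed, it suffices to compare the fibres over points of $\{1\}\times L$, and there this is the definition of $B_QQ$.

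By Mather's first cube theorem \cite{Mat}, $BQ$ is then the homotopy pullback over $M$ of $BG$ and of the pushout of the top row. That pushout is contractible. It is built from a point by adding, for $k=0,1,\dots$, the pairs of cells $(x,x_1,\dots,x_k)$ and $D^2\times(x;x_1,\dots,x_k)$, and in each pair the first cell is a free face of the second.
\end{proof}

\begin{rmr}
If $Q$ generates $G$, the homotopy sequence of this fibration ends with
\[0\to H_2(M;\Z)\to\As(Q)\to G\to1.\]
For $Q=\Conj(G)$ this is the central extension studied in \cite{Leb,Maa}.
\end{rmr}

\section{Rack cochains as bar constructions}\label{S:Bar}

From now on $G$ is finite and generated by $Q$, so $M$ is simply connected. In this section we fix any map $\rho\colon M\to B$, where $B$ is simply connected and $H^*(B)$ is finite-dimensional in each degree.

For a space $X$ over $B$, denote by $X^\flat$ the homotopy fibre of $X\to B$. Put
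\[Y_H=(BH)^\flat\ \text{ for }H\leq G,\qquad Y=Y_G.\]
Then $L^\flat\simeq\bigsqcup_{[x]}Y_{C(x)}$ is a covering of $Y$. Taking homotopy fibres preserves homotopy pushouts \cite{Mat}, so
\[M^\flat\ \simeq\ Y\cup_\psi(D^2\times L^\flat),\]
where $\psi\colon S^1\times L^\flat\to Y$ extends the covering. By Proposition~\ref{P:Fibre}, $BQ$ is also the homotopy fibre of $Y\to M^\flat$.

All these spaces have finite-dimensional mod $p$ cohomology in each degree. Hence their cohomology groups with coefficients in the $p$-adic integers $\Zp$ are finitely generated. Below, $C^*$ denotes normalised simplicial cochains with coefficients in $\F$ or $\Zp$.

We model $D^2$ by a triangle with its edges $01$ and $12$ collapsed, and $S^1$ by the remaining edge. Then $C^*(D^2)$ has a basis $1,\epsilon,s$ in degrees $0,1,2$, with $d\epsilon=s$ and $\epsilon^2=0$. The dual of the shuffle map is a morphism of dg algebras \cite{EM}. So $\psi$ yields a morphism
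\[C^*(Y)\to C^*(S^1)\otimes C^*(L^\flat),\qquad y\mapsto 1\otimes y|_{L^\flat}+\epsilon\otimes\tau y.\]
Here $\tau$ is a derivation of degree $-1$ which anticommutes with $d$. Applying the shuffle map to $D^2\times L^\flat$ as well, we get a quasi-isomorphism from the cochains of $Y\cup_\psi(D^2\times L^\flat)$ to the dg algebra
\begin{equation}\label{E:A}
\cA=C^*(Y)\oplus s\,C^*(L^\flat),\qquad s^2=0,\qquad d(y+sl)=dy+s(\tau y+dl).
\end{equation}
It commutes with the projections to $C^*(Y)$. In cohomology, $s\tau$ is the connecting map of the pair $(M^\flat,Y)$.

A base point of $Y$ augments $\cA$; let $\overline\cA$ be the augmentation ideal. Consider the bar construction
\[\cB=\bigoplus_{j\geq0}C^*(Y)\otimes(\overline\cA[1])^{\otimes j},\]
where $[1]$ lowers degrees by one. Its differential is $d+b$. The part $d$ is internal, and $b$ multiplies neighbouring factors. We filter $\cB$ by the \emph{length} $j$.

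\begin{lmm}\label{L:EM}
Over $\F$, the cohomology of $\cB$ is $H^*(BQ)$. Over $\Zp$, the complex $\cB$ has the same Bockstein spectral sequence as $BQ$.
\end{lmm}

\begin{proof}
For $R=\F$ or $\Zp$, the complex $\cB$ computes the source of the Eilenberg--Moore map $C^*(Y)\Lo_{C^*(M^\flat)}R\to C^*(BQ)$. It suffices to show that this map is a quasi-isomorphism for $R=\F$. The space $Y$ is the homotopy pullback of $BG$ and $M^\flat$ over the simply connected space $M$. So the Eilenberg--Moore theorem \cite{EM} gives $C^*(Y)\simeq C^*(BG)\Lo_{C^*(M)}C^*(M^\flat)$. Applying it a second time, we get
\[C^*(Y)\Lo_{C^*(M^\flat)}\F\ \simeq\ C^*(BG)\Lo_{C^*(M)}\F\ \simeq\ C^*(BQ).\qedhere\]
\end{proof}

Write $\Pi(X)$ for the Poincar\'e series of $H^*(X)$.

\begin{prp}\label{P:Criterion}
Suppose that $\tau\colon\widetilde H^*(Y)\to H^{*-1}(L^\flat)$ is injective. Then the length spectral sequence of $\cB$ over $\F$ degenerates at $E_1$, and
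\[\Pi(BQ)=\Big(1-t\sum_{[x]}\frac{\Pi(Y_{C(x)})}{\Pi(Y)}\Big)^{-1}.\]
\end{prp}

\begin{proof}
By assumption, $H(\overline\cA)=s\Coker\tau$. Choose a graded space $V\subseteq s\,C^*(L^\flat)$ of cocycles mapping isomorphically onto it. Then $\F\oplus V$ is a dg subalgebra of $\cA$, and the inclusion is a quasi-isomorphism. It thus induces an isomorphism of length spectral sequences from $E_1$ on. But $V^2=0$, and $V$ acts by zero on $C^*(Y)$. So $b=0$ for this subalgebra. This proves the degeneration, and gives
\[H^*(BQ)\ \cong\ \bigoplus_{j\geq0}H^*(Y)\otimes(V[1])^{\otimes j}.\]
The series of $V[1]$ is $t\,\Pi(L^\flat)-(\Pi(Y)-1)$. Hence $\Pi(BQ)=\Pi(Y)/(\Pi(Y)-t\,\Pi(L^\flat))$.
\end{proof}

\section{Abelian Sylow subgroups}\label{S:Abelian}

We now prove Theorem~\ref{T:A} by constructing a map $\rho$ to which Proposition~\ref{P:Criterion} applies. We keep the hypotheses of that theorem, and put $N=N_G(P)$. The order of $W$ is prime to $p$. We use two classical facts on groups with an abelian Sylow subgroup:
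\begin{itemize}
\item elements of $P$ which are conjugate in $G$ are conjugate in $N$ (Burnside);
\item restriction gives isomorphisms $H^*(G)\cong H^*(N)\cong H^*(P)^W$ (Swan \cite{Swa}).
\end{itemize}

Let $\widetilde U\to P$ be the projective cover of the $\Zp[W]$-module $P$, and $U$ its kernel. Since $p\nmid|W|$, we have $\widetilde U/p\widetilde U\cong P/pP$. So $U$ is a $\Zp$-lattice of the same rank as $P$. Denote by $BT$ the Eilenberg--Mac Lane space $K(U,2)$, and by $BT_{hW}$ its Borel construction. The extension class
\[\gamma\in H^2(P;U)^W=H^2(N;U)\]
defines a map $BN\to BT_{hW}$ over $BW$. It is covered by a map $BP\to BT$, which identifies $H^*(BT)$ with $S(P)$ and has fibre $K(\widetilde U,1)$.

Let $\alpha_1,\dots,\alpha_m$ be a basis of $H^1(P)$. The squarefree monomials $\alpha_I$ restrict to a basis of the cohomology of this fibre. So the Leray--Hirsch theorem applies to $BP\to BT$ and to all its pullbacks.

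As in \cite{CE}, we take $B$ to be the $p$-completion of $BT_{hW}$. By \cite[Ch.~VII]{BK}, it is simply connected, and $BT_{hW}\to B$ is a mod $p$ equivalence. Thus $H^*(B)=K$. Moreover, a mod $p$ equivalence $X\to X'$ induces a bijection $[X',B]\to[X,B]$.

\begin{lmm}\label{L:Rho}
The map $BN\to BT_{hW}$ extends to $M(N,P)$. The composite $M(N,P)\to B$ then extends to $M(G,G)$.
\end{lmm}

\begin{proof}
The group $\pi_1M(N,P)=N/P$ maps onto $W$. The obstruction to extending $\gamma$ lies in
\[H^3(M(N,P),BN;U)\ \cong\ \prod_{u\in P/W}H^1(C_N(u);U).\]
Each factor injects into $H^1(P;U)=\operatorname{Hom}(P,U)=0$. This proves the first claim.

Let $G_p$ be the set of $p$-elements of $G$. By Burnside's theorem, the components of $L(N,P)$ and of $L(G,G_p)$ correspond bijectively. By Swan's theorem for $G$ and for the groups $C(u)$, $u\in P$, the inclusion $M(N,P)\to M(G,G_p)$ is a mod $p$ equivalence. So our map to $B$ extends to $M(G,G_p)$.

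Finally, take any $x\in G$, with $p$-part $u$. The attaching map $S^1\times BC(x)\to BG$ factors through $B\langle x\rangle\times BC(x)$. The endomorphism $x\mapsto u$ of $\langle x\rangle$ is the identity on $\langle u\rangle$, and $B\langle u\rangle\to B\langle x\rangle$ is a mod $p$ equivalence. So, after composition with $BG\to B$, the attaching map is homotopic to the one induced by $(i,g)\mapsto u^ig$. Since $C(x)\leq C(u)$, the latter already extends over $D^2\times BC(x)$.
\end{proof}

Let $\rho$ be the restriction of this map to $M=M(G,Q)$.

\begin{prp}\label{P:Injective}
For this $\rho$, the map $\tau$ is injective on $\widetilde H^*(Y)$.
\end{prp}

\begin{proof}
We first treat $P$. Put $M_P=M(P,Q\cap P)$. The connecting map of the pair $(M_P,BP)$ has one component for each $u\in Q\cap P$. Up to sign, this component is a derivation of $H^*(P)$ sending $\alpha\in H^1(P)$ to $\alpha(u)$. On the monomials $\alpha_I$ it is the contraction with $u$.

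Now pass to homotopy fibres over $B$. By Leray--Hirsch, $H^*(Y_P)$ is a free $H^*(BT^\flat)$-module on the $\alpha_I$. The map $M_P\to M(N,P)\to BT_{hW}$ lifts to $BT$. So $Y_P\to BT^\flat$ extends to $M_P^\flat$, and the connecting map $\tau_P$ of the pair $(M_P^\flat,Y_P)$ is $H^*(BT^\flat)$-linear. By naturality, its components still act on the $\alpha_I$ by contractions. Since $Q\cap P$ generates $P$, these contractions span all the $\partial/\partial\alpha_j$. Therefore
\[\Ker\tau_P=H^*(BT^\flat).\]

The covering $Y_P\to Y$ has degree prime to $p$. So it embeds $H^*(Y)$ into $H^*(Y_P)$. It sends $\Ker\tau$ into $\Ker\tau_P$, and its image is fixed by the deck group $N/P$ of $Y_P\to Y_N$. The map $Y_P\to BT^\flat$ covers $Y_N\to(BT_{hW})^\flat$, so it is equivariant along $N/P\to W$. Thus $\Ker\tau$ embeds into
\[H^*(BT^\flat)^W=H^*\big((BT_{hW})^\flat\big).\]
This is just $\F$, because $BT_{hW}\to B$ is a mod $p$ equivalence to a simply connected space.
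\end{proof}

It remains to compute $\Pi(Y_H)$. We use the formality of tori, due to Gugenheim and May \cite{GM}; for its $W$-equivariant form see also \cite{BG}.

\begin{prp}\label{P:Collapse}
For every $H\leq G$, the Eilenberg--Moore spectral sequence
\[\Tor^K(H^*(H),\F)\ \Longrightarrow\ H^*(Y_H)\]
collapses. In particular, $\Pi(Y_H)=\Pi_H$.
\end{prp}

\begin{proof}
Let $P'$ be a Sylow $p$-subgroup of $H$. After conjugation, $P'\leq P$. By transfer, $H^*(H)$ is a direct summand of the $K$-module $H^*(P')$. So the $E_2$-page for $H$ injects into that for $P'$, and it suffices to treat $P'$.

We have $P'\subseteq\widetilde U/U\subseteq(U\otimes\Q)/U$. Choose a direct summand $U'$ of $U$, of the same rank as $P'$, such that $P'\subseteq(U'\otimes\Q)/U'$. Then $BP'\to BT$ factors through $BT'=K(U',2)$. By Leray--Hirsch, replacing $BP'$ with $BT'$ divides the series of both the $E_2$-page and the abutment by $(1+t)^{\operatorname{rk}P'}$. So it suffices to show that the morphism of dg algebras $C^*(B)\to C^*(BT')$ is quasi-isomorphic to $K\to H^*(BT')$. Here we may replace $C^*(B)$ with $C^*(BT)^W$, since both map quasi-isomorphically to $C^*(BT_{hW})$, compatibly with their maps to $C^*(BT)$.

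Model $K(U,1)$ by the nerve $T$ of $U$. Model $K(U',1)\to K(U,1)$ by a surjection $T'\to T$ of simplicial abelian groups. The chain algebras $C_*(T)$ and $C_*(T')$ over $\F$ are graded commutative, and their odd elements square to zero. By Maschke's theorem, we can represent $H_1(T)=U/pU$ by cycles in a linear and $W$-equivariant way. Since $C_2(T')\to C_2(T)$ is onto, the cycles representing $U'/pU'$ lift linearly to cycles of $T'$. We obtain a commutative square of dg algebras
\[\begin{tikzcd}
\Lambda(U'/pU')\arrow{r}{\sim}\arrow{d} & C_*(T')\arrow{d}\\
\Lambda(U/pU)\arrow{r}{\sim} & C_*(T),
\end{tikzcd}\]
whose bottom map is $W$-equivariant.

Now apply the reduced bar construction $\overline{\mathrm B}$. There are natural quasi-isomorphisms of dg coalgebras $\overline{\mathrm B}C_*(T)\to C_*(BT)$, given by shuffles, and $\Gamma(V)\to\overline{\mathrm B}\Lambda(V)$, given by the inclusion of symmetric tensors. Dualising, we get compatible quasi-isomorphisms of dg algebras $C^*(BT)\to H^*(BT)$ and $C^*(BT')\to H^*(BT')$. The first one is $W$-equivariant, so it restricts to a quasi-isomorphism $C^*(BT)^W\to K$.
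\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Propositions~\ref{P:Criterion}, \ref{P:Injective} and~\ref{P:Collapse} give the series for rack homology. Lemma~\ref{L:RackQuandle} converts it into the series for quandle homology.
\end{proof}

\begin{crl}\label{C:Rational}
Keep the hypotheses of Theorem~\ref{T:A}.
\begin{enumerate}
\item If $W=1$, then $H_*(Q)$ has no $p$-torsion.
\item If $W$ acts on the degree $2$ part of $S(P)$ as a group generated by pseudo-reflections, then $F$ is a rational function.
\end{enumerate}
\end{crl}

\begin{proof}
If $W=1$, then $G$ has a normal $p$-complement. So every subgroup $H$ has the cohomology of its Sylow subgroup. As $K=S(P)$, we get $\Pi_H=(1+t)^{\operatorname{rk}P}$ for all $H$, and $F=c$. In the second case $K$ is a polynomial ring \cite[Ch.~7]{Ben}, so each $\Pi_H$ is a polynomial.
\end{proof}

\section{Closed formulas}

The series $\Pi_{C(x)}$ can be found in the same way for several families of groups. We first isolate what these families have in common.

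\begin{dfn}
Let $p$ be odd, $e\mid p-1$, and $1\leq m<p$. We say that $G$ is of \emph{wreath type} $(e,m)$ at $p$ if the following two conditions hold.
\begin{enumerate}
\item One has $P\cong\Z_{p^a}^m$ for some $a \geq 1$, and $W\cong\Z_e\wr S_m$ acts on $S(P)=\F[x_1,\dots,x_m]$ by permuting the variables and scaling them by $e$-th roots of unity. Thus
\[K=\F[\kappa_1,\dots,\kappa_m],\qquad\kappa_i=\sum_jx_j^{ei}.\]
\item Each centraliser $C(x)$ has a Sylow $p$-subgroup $P'$, of rank $r=r(x)$, with $S(P')=\F[\xi_1,\dots,\xi_r]$ and
\[\kappa_i|_{P'}=\sum_jd_j\xi_j^{ei}.\]
Here the $d_j$ are positive integers, independent of $i$, with sum at most $m$.
\end{enumerate}
\end{dfn}

Write $h_H$ for the Poincar\'e series of $H^*(H)$. By Solomon's theorem on invariant differential forms \cite[Ch.~7]{Ben}, the first condition implies
\begin{equation}\label{E:Solomon}
H^*(G)=K\otimes\Lambda(\omega_1,\dots,\omega_m),\qquad\deg\omega_i=2ei-1.
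\end{equation}
So $h_G=h_{e,m}$.

\begin{xmp}\label{Ex:Sn}
For odd $p$ with $p\leq n<p^2$, the group $S_n$ is of wreath type $(p-1,\lfloor n/p\rfloor)$. Indeed, $P$ is generated by $\lfloor n/p\rfloor$ disjoint $p$-cycles. A permutation $x$ of cycle type $\lambda$ has centraliser $\prod_u\Z_u\wr S_{n_u}$. Its Sylow subgroup is generated by elements of order $p$ with disjoint supports:
\begin{itemize}
\item for $p\mid u$, there are $n_u$ generators, each a product of $u/p$ cycles of length $p$;
\item for $p\nmid u$, there are $\lfloor n_u/p\rfloor$ generators, each a product of $u$ such cycles.
\end{itemize}
The $d_j$ are these numbers of cycles, and $r(x)=r(\lambda)$. Applying \eqref{E:Solomon} to each factor of the centraliser gives $h_{C(x)}=h_\lambda$.
\end{xmp}

\begin{xmp}
For odd $p$, a group with a non-trivial cyclic Sylow $p$-subgroup is of wreath type $(|W|,1)$.
\end{xmp}

\begin{xmp}
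Let $G=\GL_n(\mathbb F_q)$, with $p$ odd and prime to $q$. Let $e$ be the order of $q$ modulo $p$, and $m=\lfloor n/e\rfloor$. Then $P$ is abelian and non-trivial exactly when $1\leq m<p$, and in that case $G$ is of wreath type $(e,m)$. Indeed, $P\subseteq(\mathbb F_{q^e}^\times)^m$. A centraliser is a semi-direct product of a unipotent group and a product of groups $\GL_b(\mathbb F_{q^d})$. Its Sylow subgroup is a product of cyclic groups. Each of them acts on its own summand of $\mathbb F_q^n$, which is a sum of $d_j$ copies of $\mathbb F_{q^e}$. The factor $\GL_b(\mathbb F_{q^d})$ contributes $h_{e',\lfloor b/e'\rfloor}$ to $h_{C(x)}$, where $e'=e/\gcd(e,d)$.
\end{xmp}

\begin{lmm}\label{L:Tor}
Let $G$ be of wreath type $(e,m)$. Let $H$ be a centraliser $C(x)$ or its Sylow subgroup $P'$, and put $r=r(x)$. Then $\kappa_1,\dots,\kappa_r$ is a regular sequence on $H^*(H)$, and the ideal it generates contains all the $\kappa_i$. With $D_H=H^*(H)/(\kappa_1,\dots,\kappa_r)$, one has
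\[\Tor^K(H^*(H),\F)\ \cong\ D_H\otimes\Lambda(\epsilon_{r+1},\dots,\epsilon_m),\qquad\deg\epsilon_i=2ei-1.\]
\end{lmm}

\begin{proof}
Suppose that $\kappa_1,\dots,\kappa_r$ vanish at a point $\xi\neq0$ over $\overline{\mathbb F}_p$. Grouping the terms by the non-zero values $z$ of $\xi_j^e$, we get $\sum_zd(z)z^i=0$ for $1\leq i\leq r$. There are at most $r$ such values, and $0<d(z)<p$. This contradicts the Vandermonde formula. So the sequence is regular in $S(P')$, and hence on $H^*(P')$.

Let $\sigma_l$ be the elementary symmetric polynomials in $\xi_1^e,\dots,\xi_r^e$. Then
\begin{equation}\label{E:Recurrence}
\kappa_i=\sigma_1\kappa_{i-1}-\sigma_2\kappa_{i-2}+\dots\pm\sigma_r\kappa_{i-r}\quad\text{in }S(P'),\qquad i>r.
\end{equation}
This proves the first two claims for $P'$. They pass to $C(x)$ by transfer. The Koszul complex of $\kappa_1,\dots,\kappa_m$ on $H^*(H)$ is therefore isomorphic to that of $\kappa_1,\dots,\kappa_r,0,\dots,0$, which gives the formula.
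\end{proof}

\begin{thm}\label{T:Wreath}
If $G$ is of wreath type $(e,m)$, the series $F$ of Theorem~\ref{T:A} equals
\[F_1=\sum_{[x]}\frac{h_{C(x)}}{h_{e,r(x)}}.\]
\end{thm}

\begin{proof}
Lemma~\ref{L:Tor} and \eqref{E:Solomon} give
\[\Pi_{C(x)}=h_{C(x)}\prod_{i\leq r(x)}(1-t^{2ei})\prod_{r(x)<i\leq m}(1+t^{2ei-1}),\qquad\Pi_G=\prod_{i\leq m}(1+t^{2ei-1}).\qedhere\]
\end{proof}

\section{Integral homology}

We now determine the orders of the cyclic summands. By Example~\ref{Ex:Sn}, Theorem~\ref{T:B} is a particular case of the following result.

\begin{thm}\label{T:Integral}
In the setting of Theorem~\ref{T:A}, let $G$ be of wreath type $(e,m)$, with $e\geq2$ and $P$ elementary abelian. Let $c$ be the number of conjugacy classes in $Q$, let $F_1$ be as in Theorem~\ref{T:Wreath}, and put
\[F_2=\sum_{[x]}g_{r(x)},\qquad g_r=\prod_{i=r+1}^m\frac{1+t^{2ei-1}}{1-t^{2ei-2}}.\]
Then the $p$-torsion of $H_k(Q)$ is $\Z_p^{a_k}\times\Z_{p^2}^{b_k}$, where
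\[\sum_ka_kt^k=\Phi(F_1)-\Phi(F_2),\qquad\sum_kb_kt^k=\Phi(F_2)-\Phi(c).\]
\end{thm}

In this section, cochains have coefficients in $\Zp$, and $\rho$ is the map of Section~\ref{S:Abelian}. Let $\cA'$ be the dg algebra \eqref{E:A} with $\tau$ replaced by $p\tau$. Let $\cB'$ be its bar construction with coefficients in $C^*(Y)$, endowed with the rescaled differential $d+pb$. The first lemma needs only the hypotheses of Theorem~\ref{T:A}.

\begin{lmm}\label{L:Rescale}
One has $E^j_\beta(\cB')\cong E^j_\beta(BQ)$ for all $j\geq2$. Moreover, $E^2_\beta(\cB')$ is the homology of
\[H^*(Y)\Lo_{H(\cA'/p)}\F,\]
where $H^*(Y)$ and $H(\cA'/p)$ are regarded as dg algebras with differential $\beta$.
\end{lmm}

\begin{proof}
Consider the chain map
\[f\colon\overline{\cA'}\to\overline\cA,\qquad y+sl\mapsto py+sl.\]
It satisfies $f(a)f(a')=pf(aa')$, and $y\cdot f(a)=p\,(y\cdot a)$ for $y\in C^*(Y)$. So the maps $\mathrm{id}\otimes f^{\otimes j}$ form a chain map $\cB'\to\cB$ preserving length.

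Modulo $p$, the term $p\tau$ disappears from the differential of $\cA'$ and reappears in the Bockstein:
\[H(\overline{\cA'}/p)=\widetilde H^*(Y)\oplus sH^*(L^\flat),\qquad\beta(y+sl)=\beta y+s(\tau y+\beta l).\]
The map $f$ induces the projection onto $H(\overline\cA/p)=s\Coker\tau$. Its kernel is $\widetilde H^*(Y)\oplus s\,\tau\widetilde H^*(Y)$. By Proposition~\ref{P:Injective}, this is the cone of an isomorphism, so it is $\beta$-acyclic. Thus $f$ is an isomorphism on $E^2_\beta$, and so is each $\mathrm{id}\otimes f^{\otimes j}$.

The length spectral sequence of $\cB/p$ degenerates at $E_1$ by Proposition~\ref{P:Criterion}. That of $\cB'/p$ degenerates because $pb\equiv0$. So $H(\cB'/p)\to H(\cB/p)$ is a map of filtered $\beta$-complexes, given by $\mathrm{id}\otimes f^{\otimes j}$ on the graded pieces. It is therefore a quasi-isomorphism. With Lemma~\ref{L:EM}, this proves the first claim.

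Finally, $H(\cB'/p)=\bigoplus_jH^*(Y)\otimes(H(\overline{\cA'}/p)[1])^{\otimes j}$. The Bockstein of $d+pb$ is the sum of $b$ and of the Bockstein of $d$. This is the bar complex computing the stated derived tensor product.
\end{proof}

From now on we assume the hypotheses of Theorem~\ref{T:Integral}.

\begin{lmm}\label{L:Lattices}
The ring $\Lambda_Y=H^*(Y;\Zp)$ is an exterior algebra on classes $y_1,\dots,y_m$ with $\deg y_i=2ei-1$. They can be chosen so that the following holds for every $x\in G$, with $r=r(x)$.
\begin{enumerate}
\item The torsion of $H^*(Y_{C(x)};\Zp)$ is killed by $p$. The quotient by the torsion is
\[J_x=\Lambda(y_1,\dots,y_r,z_{r+1},\dots,z_m),\qquad y_i=pz_i\ \text{ for }i>r.\]
\item The homology of $(H^*(Y_{C(x)}),\beta)\Lo_{\Lambda_Y/p}\F$ has Poincar\'e series $g_r$.
\end{enumerate}
Moreover, the map $p\tau\colon\Lambda_Y\to H^{*-1}(L^\flat;\Zp)$ is zero.
\end{lmm}

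\begin{proof}
\emph{The classes $y_i$.} Choose the basis of $H^1(P)$ so that $\beta\alpha_j=x_j$. In \eqref{E:Solomon} we can take $\omega_i=\sum_jx_j^{ei-1}\alpha_j$, so that $\beta\omega_i=\kappa_i$.

Since $H^*(B)$ is even, $\kappa_i$ lifts to a $\Zp$-cocycle $\tilde\kappa_i$ on $B$. On the path space of $B$, write $\tilde\kappa_i=d\theta_i$. The restrictions of the $\theta_i$ to $\Omega B$ represent the cohomology suspensions of the polynomial generators. So $H^*(\Omega B)=\Lambda(\theta_1,\dots,\theta_m)$, and $H^*(\Omega B;\Zp)$ is torsion-free.

In positive degrees $H^*(G;\Zp)$ is killed by $p$, so it injects into $H^*(G)$. Hence $\omega_i$ lifts to a cochain $\eta_i$ on $BG$ with $d\eta_i=p\,\rho^*\tilde\kappa_i$. Put
\[y_i=[\eta_i-p\theta_i]\in H^{2ei-1}(Y;\Zp).\]
This class reduces to $\omega_i$ modulo $p$, and restricts to $-p\theta_i$ on the fibre $\Omega B$ of $Y\to BG$. By \eqref{E:Solomon}, $H^*(Y)=\Lambda(\omega_1,\dots,\omega_m)$. All these classes lift, so $\Lambda_Y$ is torsion-free and equals $\Lambda(y_1,\dots,y_m)$.

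\emph{Proof of (1).} We first treat the Sylow subgroup $P'$ of $C(x)$. Put $D=D_{P'}$. The class $ei\,\omega_i$ is the image of $\kappa_i$ under the natural derivation $\beta\alpha\mapsto\alpha$. So $\omega_i$ restricts to $\sum_jd_j\xi_j^{ei-1}\alpha'_j$, where $\beta\alpha'_j=\xi_j$. Now $(D,\beta)$ is the Koszul complex of the complete intersection $\F[\xi]/(\kappa_1,\dots,\kappa_r)$. By \cite{Tat}, its homology is $\Lambda(\omega_1,\dots,\omega_r)$.

The restricted classes $\omega_i$ satisfy the same recurrence \eqref{E:Recurrence} as the $\kappa_i$. They are $\beta$-cycles in $D$, and each $\sigma_l$ is the Bockstein of an element linear in the $\alpha'_j$. So
\begin{equation}\label{E:w}
\omega_i=\beta w_i\quad\text{in }D,\qquad i>r,
\end{equation}
with $w_i$ quadratic in the $\alpha'_j$. It follows that, on $Y_{P'}$, the class $y_i$ is the sum of a torsion class and a class $pz_i$. Then $z_i$ restricts to $-\theta_i$ on $\Omega B$.

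By Proposition~\ref{P:Collapse} and Lemma~\ref{L:Tor}, $H^*(Y_{P'})$ is a free $D$-module of rank $2^{m-r}$. Restriction to $\Omega B$ kills the positive-degree part of $D$, and sends the squarefree monomials in the $z_i$ to independent classes. So these monomials form a $D$-basis:
\begin{equation}\label{E:YP}
H^*(Y_{P'})=D\otimes\Lambda(z_{r+1},\dots,z_m),\qquad\beta z_i=0.
\end{equation}
Thus $E^2_\beta(Y_{P'})=\Lambda(y_1,\dots,y_r,z_{r+1},\dots,z_m)$ consists of reductions of integral classes. Hence $E^2_\beta=E^\infty_\beta$, which proves (1) for $P'$.

By transfer, $H^*(Y_{C(x)};\Zp)$ is a direct summand of $H^*(Y_{P'};\Zp)$. It is a subring containing the $y_i$, so it has full rank. The inclusion is thus an isomorphism modulo torsion, and also on $E^2_\beta$. This gives (1), and reduces (2) to the case of $P'$.

\emph{Proof of (2).} The derived tensor product is computed by the complex
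\[H^*(Y_{P'})\otimes\Gamma(v_1,\dots,v_m),\qquad\deg v_i=2ei-2,\]
with differential $\beta+\sum_i\omega_i\partial_i$. Here $\Gamma$ is the divided power algebra, and $\partial_i=\partial/\partial v_i$. Since $r<p$, we have $w_i^{p-1}=0$. So $\exp(w_i\partial_i)$ is a well-defined automorphism, whose commutator with $\beta$ is $\omega_i\partial_i\exp(w_i\partial_i)$ by \eqref{E:w}. Conjugating by these automorphisms removes the terms with $i>r$ from the differential. The map $\Lambda(\omega_1,\dots,\omega_r)\to D$ is a quasi-isomorphism. So, by \eqref{E:YP}, the remaining complex has homology $\Lambda(z_{r+1},\dots,z_m)\otimes\Gamma(v_{r+1},\dots,v_m)$, whose series is $g_r$.

\emph{The map $p\tau$.} As $2ei\geq4$, the group $H^{2ei}(M;\Zp)$ is finite. So $p^l\rho^*\tilde\kappa_i=d\eta'$ on $M$ for some $l\geq1$. The class of $\eta'-p^l\theta_i$ on $M^\flat$ restricts on $Y$ to $p^{l-1}y_i$ plus a class coming from $BG$. The latter is torsion, hence zero. Thus $\tau y_i$ is torsion, and $p\tau y_i=0$ by (1). We conclude since $\tau$ is a derivation.
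\end{proof}

We also need the standard computation for trivial extensions, cf.\ \cite{Gul}. Let $E$ be an augmented graded commutative algebra, free over $R=\F$ or $\Zp$. Let $E\ltimes I$ be its trivial square-zero extension by a dg module $I$. Then
\begin{equation}\label{E:Trivial}
E\Lo_{E\ltimes I}R\ \simeq\ \bigoplus_{j\geq0}\big((I\Lo_ER)[1]\big)^{\otimes j}.
\end{equation}
Indeed, we may assume $I$ semifree over $E$. Then $\bigoplus_j(I[1])^{\otimes_Ej}\otimes_E(E\ltimes I)$ is a semifree resolution of $E$, and we tensor it with $R$.

\begin{proof}[Proof of Theorem~\ref{T:Integral}]
By Lemma~\ref{L:RackQuandle}, Theorem~\ref{T:Wreath} and Lemma~\ref{L:Rescale}, two things remain to be shown: that $E^2_\beta(\cB')$ has series $1/(1-tF_2)$, and that $p^2$ kills the torsion of $H(\cB')$. Note that $H(\cB')$ is finitely generated in each degree, since $H(\overline{\cA'})$ starts in degree $2$.

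Since $p\tau$ vanishes on $\Lambda_Y$, there is an exact sequence
\[0\to sH^*(L^\flat;\Zp)\to H(\cA')\to\Lambda_Y\to0.\]
Lift the $y_i$ to $H(\cA')$. The algebra $H(\cA'/p)=H^*(Y)\oplus sH^*(L^\flat)$ is graded commutative. So is $H(\cA')/\text{torsion}$, because $\cA'\otimes\Q\cong\cA\otimes\Q$. The lifts therefore define multiplicative sections, and we obtain
\begin{align}
(H(\cA'/p),\beta)&\cong(\Lambda_Y/p)\ltimes(sH^*(L^\flat),\beta),\label{E:Split1}\\
H(\cA')/\text{torsion}&\cong\Lambda_Y\ltimes\textstyle\bigoplus_{[x]}sJ_x.\label{E:Split2}
\end{align}
The series of $E^2_\beta(\cB')$ now follows from Lemma~\ref{L:Rescale}, \eqref{E:Split1}, \eqref{E:Trivial} and Lemma~\ref{L:Lattices}(2).

For the second point we use d\'ecalage, as in \cite[\S 8]{BO}. Put
\[\cC=\{z\in\cB'\mid dz\in p\cB'\},\qquad\text{with differential }\ d/p+b.\]
Then $H(\cC)$ is the quotient of $H(\cB')$ by the elements killed by $p$. We must show that $p$ kills the torsion of $H(\cC)$. We already know that $H^k(\cC)$ has rank $c^k$. Also, $H(\cC/p)$ has the same series as $E^2_\beta(\cB')$, namely $1/(1-tF_2)$.

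Consider the length spectral sequence of $\cC$. By Lemma~\ref{L:Lattices}(1) and the K\"unneth formula, $p$ kills the torsion of $H(\cB',d)$. So $E_1$ is $H(\cB',d)$ modulo torsion. This is the bar complex of the algebra \eqref{E:Split2} with coefficients in $\Lambda_Y$. By \eqref{E:Trivial}, $E_2$ is the homology of the tensor algebra $\mathcal T$ on $\bigoplus_{[x]}(J_x\Lo_{\Lambda_Y}\Zp)[-1]$. Here
\[J_x\Lo_{\Lambda_Y}\Zp\ \simeq\ \bigotimes_{i>r(x)}\big(\Lambda(z_i)\otimes\Gamma(v_i),\ pz_i\partial_i\big).\]
This complex is a sum of $\Zp$ in degree $0$ and of copies of $\Zp\xrightarrow{p}\Zp$. Its reduction modulo $p$ has series $g_{r(x)}$.

So the torsion of $H(\mathcal T)$ is killed by $p$. Moreover, $\mathcal T$ and $\cC$ have the same rational and mod $p$ Betti numbers. By universal coefficients, the torsion subgroups of $H^k(\mathcal T)$ and $H^k(\cC)$ have the same number $n_k$ of cyclic summands.

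Since the ranks agree, all differentials from $E_2$ on have finite image. So the order of the torsion cannot grow from one page to the next. The torsion of $H^k(\cC)$ has a filtration whose quotients embed into the torsion of $E_\infty$. Its order is thus at most $p^{n_k}$. As it has $n_k$ cyclic summands, it is killed by $p$.
\end{proof}

\begin{xmp}
For $k=2$, Theorem~\ref{T:B} gives one copy of $\Z_p$ for each pair $(\lambda,u)$, where $u$ is a part size of $\lambda$ divisible by $p$. This agrees with \cite[Theorem 6.2]{Leb}. For $k=3$, the odd torsion of $H_3(\Conj(S_n))$ is
\begin{align*}
&\Z_3^6\times\Z_9^3&&\text{for }n=4,\\
&\Z_3^{23}\times\Z_9^3\times\Z_5^{13}&&\text{for }n=5,\\
&\Z_3^{80}\times\Z_9^4\times\Z_5^{21}&&\text{for }n=6.
\end{align*}
\end{xmp}

\begin{xmp}
Let $Q$ be a conjugacy class of $5$-cycles in $A_5$, and $p=5$. Then $F_1=h_{1,1}/h_{2,1}$ and $F_2=c=1$, so $\Phi(F_1)=1+t^2/(1-t)$. The $5$-torsion of $H_k(Q)$ is thus $\Z_5$ for every $k\geq2$. This agrees with the values $H_2=\Z_{10}$ and $H_3=\Z_2\times\Z_{60}$ tabulated in \cite{BES}.
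\end{xmp}

\begin{rmr}
In Theorem~\ref{T:B}, at least one of the partitions $(n)$ and $(n-1,1)$ has $r(\lambda)=0$. So $\Z_{p^2}$ always occurs, and it first does so in degree $2p-3$. This happens even for $n<2p$, when $p^2$ does not divide $|S_n|$. Connected quandles behave differently \cite{SF}.
\end{rmr}

\begin{rmr}
Section~\ref{S:Bar} applies to every finite group and every prime. For $S_n$ and $p\leq\sqrt n$, what is missing is a map $M\to B$ which satisfies the hypothesis of Proposition~\ref{P:Criterion} and for which the spaces $Y_{C(x)}$ have computable cohomology. We do not know whether such a map exists.
\end{rmr}

\end{document}
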